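# A short greedy proof of the cubicity bound for degenerate graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiga, Chandran and Mathew proved that every $k$-degenerate graph on $n$ vertices has cubicity at most $(k+2)\lceil 2e\ln n\rceil$. Their proof is probabilistic. By a separate and much longer argument they obtained a deterministic $O(kn^2)$ algorithm that uses about $19.36\,k\ln n$ dimensions. We prove both results with one short argument that uses only the pigeonhole principle. The resulting algorithm uses fewer than $2e(k+2)\ln n$ dimensions.

## 1. Introduction

Graphs are finite and simple. The *cubicity* $\operatorname{cub}(G)$, introduced by Roberts [10], is the least $d$ such that $G$ is the intersection graph of closed axis-parallel unit cubes in $\mathbb R^d$. Allowing arbitrary axis-parallel boxes gives the *boxicity* $\operatorname{box}(G)$. A graph is *$k$-degenerate* if its vertices can be ordered so that each has at most $k$ earlier neighbours.

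**Previous results.** Chandran, Francis and Sivadasan [3] proved that $\operatorname{cub}(G)\le\lceil 4(\Delta+1)\ln n\rceil$ for graphs with $n$ vertices and maximum degree $\Delta$. Adiga, Chandran and Mathew [1] replaced maximum degree by degeneracy. For a $k$-degenerate graph on $n$ vertices they proved the following.

- **(A)** $\operatorname{cub}(G)\le (k+2)\lceil 2e\ln n\rceil$. This is their main theorem.
- **(B)** For $k\ge1$, a cube representation in dimension $8k(\lceil 2.42\ln n\rceil+1)$ can be found deterministically in time $O(kn^2)$.

They also deduced from the work of Erdős, Kierstead and Trotter [5] that (A) cannot in general be improved by more than a constant factor. That lower bound is independent of the proof of (A), and we do not revisit it.

Esperet [6] and Scott and Wood [12] quote the bound in their work on graphs on surfaces. Francis, Majumder and Mathew [7] proved the related bound $10k\ln n$ for threshold dimension, and Majumder and Mathew [9] recently proved $\operatorname{box}(G)=O(k\log\Delta)$. These two results give boxes rather than cubes, and the general conversion $\operatorname{cub}(G)\le\lceil\log_2 n\rceil\operatorname{box}(G)$ of [4] costs an extra logarithm. To my knowledge, the original proof of (A) is the simplest one previously available.

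**What is new.** We give a single elementary proof of the following statement.

> **Theorem.** Let $G$ be a $k$-degenerate graph on $n\ge2$ vertices. Then
> $$\operatorname{cub}(G)\;\le\;\lceil e(k+1)\rceil\,\lfloor 2\ln n\rfloor+1\;<\;2e(k+2)\ln n .$$
> A representation meeting this bound can be found deterministically in time $O((k+1)n^2)$.

The Theorem implies (A) for all $k\ge0$ and $n\ge2$. It also implies (B), since $2e(k+2)\le 6ek<8\cdot 2.42\,k$ for $k\ge1$. For large $k$, the constant achieved by the deterministic algorithm falls from $19.36$ to $2e\approx5.44$.

Section 2 is the complete proof of the bound and uses no outside result. Section 3 checks the running time, and Section 4 compares the proof with the original.

## 2. Proof of the bound

Name the vertices $1,\dots,n$ so that each has at most $k$ smaller neighbours. Let $B_v$ consist of $v$ and its smaller neighbours, so that $|B_v|\le k+1$. The non-edges of $G$ are exactly the pairs $(u,v)$ with $u<v$ and $u\notin B_v$.

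We use cubes of side $n$, which can be rescaled at the end. Two such cubes are disjoint exactly when their centres differ by more than $n$ in some coordinate.

**Step 1: every vertex set gives a coordinate.** For $A\subseteq V(G)$ put
$$
f_A(v)=\begin{cases} v-n & \text{if } v\in A,\\ v & \text{if } A\cap B_v=\varnothing,\\ 0 & \text{otherwise.}\end{cases}
$$
All values lie in $[-n,n]$. So two of them can differ by more than $n$ only if one is a negative value $u-n$ and the other is a positive value $v$. Their difference is then $n+v-u$. Hence, for all vertices $u$ and $v$,
$$
f_A(v)-f_A(u)>n \quad\Longleftrightarrow\quad u<v,\ \ u\in A,\ \ A\cap B_v=\varnothing. \tag{1}
$$
When this holds, say that $A$ *separates* $(u,v)$. The right side forces $u<v$ and $u\notin B_v$, so only non-edges are ever separated. It therefore suffices to find sets $A_1,\dots,A_d$ that together separate every non-edge. The cubes centred at $(f_{A_1}(v),\dots,f_{A_d}(v))$ then represent $G$.

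**Step 2: one greedy colouring.** Let $q=\lceil e(k+1)\rceil$, and let $F$ be any set of non-edges. We find $q$ sets that separate all but at most $|F|/e$ members of $F$.

Form a multigraph $H$ on $V(G)$ by adding, for each $(u,v)\in F$, one edge from $u$ to each vertex of $B_v$. It has at most $(k+1)|F|$ edges, and it has no loops because $u\notin B_v$.

Colour the vertices one at a time with $q$ colours. Give each vertex a colour that makes the fewest of its $H$-edges to already coloured vertices monochromatic. By the pigeonhole principle, this is at most a $1/q$ fraction of those edges. So in the end at most $(k+1)|F|/q\le |F|/e$ edges of $H$ are monochromatic.

If none of the edges added for $(u,v)$ is monochromatic, then the colour class of $u$ misses $B_v$, and so it separates $(u,v)$. Thus the $q$ colour classes are the required sets.

**Step 3: repeat.** Apply Step 2 a total of $t=\lfloor 2\ln n\rfloor\ge1$ times, each time to the non-edges not yet separated. At most $\binom n2e^{-t}<e/2<2$ non-edges remain. If one remains, say $(u,v)$, then the set $\{u\}$ separates it. The number of sets used is at most
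$$
qt+1\le(q+1)t<e(k+2)\cdot 2\ln n. \qquad\blacksquare
$$

## 3. Running time

The proof is already the algorithm. We count operations on words of $O(\log n)$ bits, and we may assume that $k<n$.

The vertex order is found by repeatedly deleting a vertex of minimum degree and numbering the vertices in reverse order of deletion. This, together with listing the sets $B_v$ and the non-edges, takes time $O(n^2)$.

One application of Step 2 consists of four tasks.

1. Build adjacency lists for $H$, with repetitions, in time $O(q|F|+n)$.
2. Choose the colour of each vertex $v$ by tallying the colours in its list, in time $O(q+\deg_H v)$.
3. Write down the $q$ new coordinates of each vertex $v$, in time $O(q)$. Set them all to $v$, change those indexed by a colour occurring on $B_v$ to $0$, and then change the one indexed by the colour of $v$ to $v-n$.
4. Delete from $F$ each pair $(u,v)$ for which the colour of $u$ does not occur on $B_v$, in total time $O(q|F|)$.

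So a round costs $O(q|F|+qn)$. There are $O(\log n)$ rounds, and $|F|$ decreases geometrically from at most $\binom n2$. The total time is $O(qn^2)=O((k+1)n^2)$, which completes the proof of the Theorem. $\blacksquare$

## 4. Comparison with the original proof

We keep the general plan of [1]: use positions in a degeneracy order as offsets, take one coordinate per colour class, and shrink the set of unfinished non-edges geometrically. Both arguments that carry out this plan are replaced. Result numbers below refer to the arXiv version of [1].

**The coordinates.** In [1, Lemma 3], a vertex outside a colour class is placed according to the largest index among all its neighbours in that class. One must then check, in three cases, that every edge is preserved. A separate argument by contradiction shows that a non-edge with a suitably coloured "support set" is separated.

In Step 1, a vertex is placed according to its *own* index, or else at $0$, and only $B_v$ is consulted. There is no extremal neighbour to track. The single equivalence (1) deals with edges and non-edges together.

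**The choice of sets.** In [1] the colourings are chosen twice. They are chosen at random for (A). For (B) they come from a procedure that distinguishes weak from strong support sets and maintains four auxiliary sets at each vertex. It meets two simultaneous $3/4$-conditions by counting in a product set (Lemmas 4–6 and Theorems 2–3 there).

Step 2 replaces both choices. Each failure is charged to one monochromatic edge of $H$, so the task becomes an instance of maximum $q$-cut. The classical greedy rule for that problem (see Sahni and Gonzalez [11]) already gives the constant $2e$.

**Remark 1 (existence only).** If no deterministic algorithm is wanted, Steps 2 and 3 can be replaced by standard sampling. Choose $d=\lceil 2e(k+2)\ln n\rceil$ independent random sets, each containing each vertex independently with probability $p=1/(k+2)$. By (1), each set separates a given non-edge with probability at least $p(1-p)^{k+1}>p/e$. So the probability that some non-edge is never separated is at most $\binom n2e^{-dp/e}<1/2$. Since $d\le(k+2)\lceil2e\ln n\rceil$, Step 1 and this paragraph also form a complete proof of (A).

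The test "$u\in A$ and $A\cap B_v=\varnothing$" is the non-membership test of a Bloom filter [2]. Harms, Wild and Zamaraev [8] use such filters to test adjacency in sparse graphs.

**Remark 2 (universal vertices).** All our centres lie in $[-n,n]^d$, so the cube of side $n$ centred at the origin meets every cube in the representation. Hence any number of universal vertices can be added without increasing the dimension. This recovers [1, Corollary 1], the form of (A) used there to bound cubicity in terms of crossing number.
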